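# Geometric theory of the dipole moments of tunneling systems in silica and lithium silicate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The electric dipole moments of the double-well potentials (DWP) in silicate glasses are derived from the geometry of the network. In a fixed-charge model the dipole moment of any local transition is exactly the sum of three terms. They describe the off-centering of silicon atoms, the transport of coordination defects and the displacement of alkali ions. For defect-free silica this gives a sharp bound and, for uncorrelated distortions, a closed expression for the dipole reduction factor $\zeta$ in terms of the O-Si-O angles. Evaluated with published structural data, and without any dipole data, it yields $\zeta\approx0.10$ and a moment of about 0.67 D. Simulations give 0.65 D and experiments 0.6 D. For bond switching the moment is set by an interatomic distance rather than by the distance between the minima. Finally, the theory is extended to local electronic polarization, which enters through a single Born charge.

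## I. INTRODUCTION

Below a few Kelvin the thermal, acoustic and dielectric properties of glasses differ strongly from those of crystals.$^{1}$ The standard tunneling model attributes this to groups of atoms which tunnel between the two minima of a DWP.$^{2,3}$ Nearly symmetric DWP act as two-level systems (TLS). Their coupling to electric fields is governed by the change $\vec M$ of the dipole moment between the minima. Dielectric echo experiments on vitreous silica give about 0.6 D for intrinsic TLS and about 4 D for TLS related to OH.$^{4}$

In silica the transitions are coupled rotations of SiO$_4$ tetrahedra.$^{5,6}$ Reinisch and Heuer searched systematically for such DWP$^{7}$ and distinguished three types:$^{8}$ those without defects (DWP$^{\rm ND}$), those with intrinsic defects (DWP$^{\rm WD}$) and those centered on lithium (DWP$^{\rm Li}$). They found numerically that $M$ is roughly proportional to the distance $d$ between the minima. Relative to uncorrelated atomic motion it is reduced by factors $\zeta\approx0.1$, 0.3 and 1, respectively. They explained the first value by the vanishing moment of a rotation about a threefold axis, and attributed the remainder to the less symmetric actual axes.

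The closest analytical work is that of Lubchenko, Silbey and Wolynes.$^{9}$ They treated $\vec M$ as a random walk of rotated elementary dipoles and estimated the order of magnitude of $\zeta$ from the piezoelectric constant of quartz. Later simulations have improved the knowledge of the number, the extension and the strain coupling of TLS.$^{10-13}$ To our knowledge, however, no relation has been derived which gives the dipole moment of a TLS in silica in terms of the structure of the glass.

Several ingredients for such a relation are known. The division of a cation charge among its bonds is due to Pauling,$^{14}$ and sums of bond vectors are used in crystal chemistry.$^{15}$ The neutrality of SiO$_4$ units has been invoked for the terahertz absorption of glasses.$^{16}$ Infinitesimal librations of a regular tetrahedron are known to be infrared inactive.$^{17}$

In this work we obtain an exact expression for $\vec M$ which covers finite displacements, distorted tetrahedra and bond switching. It shows that the orientation of the rotation axes cannot by itself produce a dipole moment. We then express $\zeta$ through the O-Si-O angles, treat both kinds of defects, and go beyond the fixed charges of Refs. 7 and 8. All simulation data used for comparison are taken from those two papers.

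## II. TECHNICAL

### A. Silica

Silicon carries the charge $q$ and oxygen the charge $-q/2$. For the BKS potential$^{18}$ $q=2.4e$. The two minima are labeled A and B, and $\Delta X=X^B-X^A$ for any quantity $X$. With $\vec d_i=\Delta\vec r_i$ and $d^2=\sum_i|\vec d_i|^2$ we have

$$\vec M=\sum_i q_i\vec d_i,\qquad \langle M^2\rangle^{1/2}=\zeta\,\frac q2\,d. \tag{1}$$

The second relation defines $\zeta$ for DWP$^{\rm ND}$. We use $1\,e\text{Å}=4.80$ D.

Si-O bonds may be defined by any rule, for example a cutoff distance. Let $z_i$ be the number of bonds of atom $i$, and $\vec b_{tj}$ the vector from silicon $t$ to a bonded oxygen $j$. We define the *offset* of a silicon atom and the *defect number* of a network atom by

$$\vec u_t=-\frac14\sum_{j}\vec b_{tj},\qquad \nu_i=\begin{cases}4-z_i&\text{for Si,}\\ z_i-2&\text{for O.}\end{cases} \tag{2}$$

For $z_t=4$ the offset points from the centroid of the four oxygens to the silicon. It vanishes for a regular tetrahedron, a planar trigonal SiO$_3$ unit and a trigonal SiO$_5$ bipyramid. We call these polyhedra *ideal*. The sum $\sum_i\nu_i=4N_{\rm Si}-2N_{\rm O}$ is the same in both minima.

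With periodic boundaries we assume that any bond switching is confined to a region smaller than the cell. The cell can then be placed such that no switched bond crosses its boundary.

### B. Lithium silicate

Lithium carries an arbitrary charge $q_L$. Li-O contacts are not counted as bonds, so a non-bridging oxygen has $\nu=-1$.

### C. Rotation and deformation

For a DWP$^{\rm ND}$ let $R_t$ be the rotation which best maps, in the least-squares sense, the bond vectors of tetrahedron $t$ in A onto those in B. Its angle is $\varphi_t$, and $s_t=\sin(\varphi_t/2)$. In the co-rotating frame the mean offset and its change are

$$\bar u_t=\tfrac12\left(\vec u_t^{\,A}+R_t^{T}\vec u_t^{\,B}\right),\qquad \vec w_t=R_t^{T}\vec u_t^{\,B}-\vec u_t^{\,A}. \tag{3}$$

A rigidly moving tetrahedron has $\vec w_t=0$. From ${\rm tr}R_t=3-4s_t^2$ one obtains the Frobenius norms

$$\|R_t-1\|^2=8s_t^2,\qquad \|R_t+1\|^2=12-8s_t^2. \tag{4}$$

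With $b$ the Si-O bond length, we measure the total amount of rotation by

$$D^2=\frac{16}{3}b^2\sum_t s_t^2,\qquad f=\frac{D^2}{d^2}. \tag{5}$$

For rigid regular tetrahedra $f$ is fixed by the silicon part $d_{\rm Si}^2$ of $d^2$. In this case $\vec d_j=\vec d_t+(R_t-1)\vec b_{tj}$, with $\sum_j\vec b_{tj}=0$ and $\sum_j\vec b_{tj}\vec b_{tj}^{\,T}=\frac43b^2\,\mathbb 1$. Hence

$$\sum_j|\vec d_j|^2=4|\vec d_t|^2+\tfrac{32}{3}b^2s_t^2 .$$

Summation over $t$ counts every oxygen twice, so the oxygen part of $d^2$ is $d_{\rm O}^2=2d_{\rm Si}^2+D^2$. Thus, for arbitrary rotation angles,

$$f=1-3\,d_{\rm Si}^2/d^2 . \tag{6}$$

For weakly distorted tetrahedra Eq. 6 holds to leading order.

### D. Averages

Brackets denote an average over DWP with given $d$ and given rotations $R_t$. Let $U^2=\langle|\bar u_t|^2\rangle$, taken to be the same for all tetrahedra, and $W_t^2=\langle|\vec w_t|^2\rangle$. We collect the components of all $\sqrt3\,\bar u_t/U$ and $\sqrt3\,\vec w_t/W_t$ in one vector $X$, omitting those with $W_t=0$. The smallest and largest eigenvalues of $C=\langle XX^T\rangle$ are $c_-$ and $c_+$.

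The distortions are called *uncorrelated* if $C=\mathbb 1$. This is the random-walk assumption of Ref. 9, applied to the offsets. It places no restriction on the correlations among the rotations.

## III. RESULTS

### A. Dipole moment of an arbitrary DWP

For any two configurations, irrespective of the interatomic potential and the size of the displacements,

$$\boxed{\;\vec M=q\sum_t\Delta\vec u_t+\frac q4\,\vec T+q_L\sum_{\rm Li}\vec d_i\;},\qquad \vec T=\Delta\sum_i\nu_i\vec r_i . \tag{7}$$

To prove this we sum the offsets over all silicon atoms. Every bond occurs once, so

$$\sum_t\vec u_t=\frac14\sum_{\rm Si}z_i\vec r_i-\frac14\sum_{\rm O}z_i\vec r_i .$$

Inserting $z_i=4-\nu_i$ for silicon and $z_i=2+\nu_i$ for oxygen gives

$$q\sum_{\rm Si}\vec r_i-\frac q2\sum_{\rm O}\vec r_i=q\sum_t\vec u_t+\frac q4\sum_i\nu_i\vec r_i . \tag{8}$$

A bond which crosses a periodic boundary adds a multiple of a lattice vector to Eq. 8. This term is the same in A and B. Taking the difference between the minima and adding lithium yields Eq. 7.

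It follows that $\vec M=0$ for every local transition between two defect-free silica networks of regular tetrahedra. The axes and angles of rotation are arbitrary, and bonds may even be exchanged. In a rotation about an edge, for example, the displacement of the silicon compensates that of the two moving oxygens. The residual moment found in Ref. 8 must therefore come entirely from distortions of the tetrahedra.

### B. Microscopic origin of the offsets

Consider a tetrahedron with four bonds of length $b$. Its six O-Si-O angles form three pairs of opposite angles $\theta_a^\pm$, $a=1,2,3$. For a given pair let $\vec m^\pm$ point from the silicon to the midpoints of the two corresponding O-O edges. Then

$$\vec u=-\tfrac12(\vec m^++\vec m^-),\qquad |\vec m^\pm|^2=\tfrac12b^2(1+\cos\theta_a^\pm).$$

With $\vec L_a=\vec m^+-\vec m^-$ this gives the exact relation

$$\vec u\cdot\vec L_a=\frac{b^2}{4}\left(\cos\theta_a^--\cos\theta_a^+\right). \tag{9}$$

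The three $\vec L_a$ form a basis unless the oxygens are coplanar. Thus the offset vanishes if and only if all opposite angles are equal. Even large distortions carry no dipole moment if they respect this condition.

A regular tetrahedron has $\sin\theta=2\sqrt2/3$ and $\vec L_a=(2b/\sqrt3)\,\vec e_a$ with orthonormal $\vec e_a$. To first order in the distortion Eq. 9 therefore becomes

$$\vec u=\frac{b}{2\sqrt6}\sum_a(\theta_a^+-\theta_a^-)\,\vec e_a . \tag{10}$$

Let $\sigma$ be the rms deviation of the O-Si-O angles from the tetrahedral angle, and $\tau_t$ their rms change in tetrahedron $t$ during the transition. Let $\rho$ and $\rho'$ be the corresponding correlation coefficients of opposite angles. To leading order Eq. 10 gives

$$U^2=\tfrac14(1-\rho)\,b^2\sigma^2,\qquad W_t^2=\tfrac14(1-\rho')\,b^2\tau_t^2 . \tag{11}$$

Strictly, $\sigma$ refers to the angles averaged over both minima. The variance in a single minimum is larger by $\tau_t^2/4$, which we neglect.

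The six angular deviations sum to zero at first order, because $4+2\sum\cos\theta=16|\vec u|^2/b^2$ is of second order. If all pairs of angles are equally correlated, this fixes $\rho=\rho'=-1/5$. For $\sigma=0.1$ and $b=1.61$ Å one finds $U=0.09$ Å.

Unequal bond lengths add $-\frac14\sum_j\delta b_j\,\vec b_j/b$ to Eq. 10. For an independent scatter of 0.02 Å this amounts to 0.01 Å. It is omitted in Eq. 11 but contained in Eq. 7 and in Eqs. 12–15.

### C. Defect-free DWP

Equation 3 gives $\vec u_t^{\,A}=\bar u_t-\vec w_t/2$ and $\vec u_t^{\,B}=R_t(\bar u_t+\vec w_t/2)$. Equation 7 then reads

$$\vec M=q\sum_t\left[(R_t-1)\,\bar u_t+\tfrac12(R_t+1)\,\vec w_t\right]. \tag{12}$$

The first term is the rotation of existing offsets. The second is their change by deformation.

We first give a bound which involves no statistics. The operator norms of $R_t-1$ and $(R_t+1)/2$ are $2s_t$ and 1. Let $u_{\max}=\max_t|\bar u_t|$, and let $n_\varphi=(\sum_t s_t)^2/\sum_t s_t^2$ be the number of effectively rotating tetrahedra. Using Eq. 5, every DWP$^{\rm ND}$ satisfies

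$$M\le\frac{\sqrt{3n_\varphi}}{2}\,\frac{u_{\max}}{b}\,qD+q\sum_t|\vec w_t| . \tag{13}$$

The constant cannot be improved. Take a rigid motion of the oxygen cages whose rotation axes are all perpendicular to one direction. Offsets of length $u_{\max}$ can then be chosen perpendicular to the axes such that every $(R_t-1)\bar u_t$ points in that direction. This gives equality.

For the average we write Eq. 12 as $\vec M=GX$, where the matrix $G$ is fixed by the rotations. Then $\langle M^2\rangle={\rm tr}(GCG^T)$ lies between $c_-{\rm tr}(GG^T)$ and $c_+{\rm tr}(GG^T)$. By Eq. 4,

$${\rm tr}(GG^T)=q^2\sum_t\left[\tfrac83U^2s_t^2+\left(1-\tfrac23s_t^2\right)W_t^2\right].$$

With Eqs. 1 and 5 we obtain, for arbitrary rotation angles and arbitrary correlations,

$$c_-\,\zeta_0^2\le\zeta^2\le c_+\,\zeta_0^2, \tag{14}$$

$$\zeta_0^2=2f\,\frac{U^2}{b^2}+\frac{4}{d^2}\sum_t\left(1-\tfrac23s_t^2\right)W_t^2 . \tag{15}$$

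For uncorrelated distortions $\zeta=\zeta_0$ exactly. Inserting Eq. 11 and dropping the correction $\frac23s_t^2$, which is small for moderate rotations, gives

$$\boxed{\;\zeta^2=\frac{1-\rho}{2}\,f\,\sigma^2+(1-\rho')\,\frac{b^2}{d^2}\sum_t\tau_t^2\;} \tag{16}$$

The two prefactors are $3/5$ and $6/5$ for equally correlated angles. A further average over the rotations at fixed $d$ replaces $f$ and $\sum_t\tau_t^2$ by their means.

Equation 16 gives the conditions for the observed law $M\propto d$. It holds if $f$ does not depend on $d$ and the angular changes grow in proportion to $d$. For rigid tetrahedra only the first term remains. Since $f\le1$ and $\rho\ge-1$, one then has $\zeta\le\sigma$: the reduction factor is at most the width of the O-Si-O distribution in radians.

### D. Comparison with the simulations

We now estimate the two terms of Eq. 16 from the structural data in Table I. None of these data involves a dipole moment. We interpret the angular variations reported in Ref. 7 as rms values, and take $b=1.61$ Å and $\rho=\rho'=-1/5$.

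**TABLE I.** Structural data for DWP$^{\rm ND}$ in BKS silica.

| Quantity | Value | Ref. |
|---|---|---|
| Typical distance $d$ | 2.8 Å | 7 |
| Mean square displacement per atom, O relative to Si | 2.3 | 7 |
| Change $\tau_0$ of the O-Si-O angles in the most displaced tetrahedra | 2.7° | 7 |
| Width $\sigma$, reported as slightly more than $2\tau_0$ | ≈ 0.10 rad | 7 |
| Participation ratio $d^2/d_{\max}^2$, with $d_{\max}$ the largest atomic displacement | 9.1 | 8 |

There are two oxygens per silicon, so $d_{\rm O}^2=4.6\,d_{\rm Si}^2$. Equation 6 gives $f=0.46$, and the first term of Eq. 16 is $2.8\times10^{-3}$.

The angular changes have been reported only for the most displaced tetrahedra. For the others we assume that $\tau_t^2$ is proportional to the sum of the squared displacements of their oxygens. Write this sum as $k\,d_{\max}^2$ for a tetrahedron containing the most displaced oxygen, so that $1\le k\le4$. Then

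$$\sum_t\tau_t^2=\tau_0^2\,\frac{2d_{\rm O}^2}{k\,d_{\max}^2}=\frac{15}{k}\,\tau_0^2 .$$

Ref. 7 finds that two oxygens per tetrahedron move significantly, which corresponds to $k\approx2$. The second term of Eq. 16 is then $6.6\times10^{-3}$.

Table II shows the outcome. As in Ref. 8, the moment of a TLS is obtained by scaling linearly to $d=1.2$ Å.

**TABLE II.** Reduction factor and dipole moment of defect-free TLS. The ranges correspond to $1\le k\le4$.

| | $\zeta$ | $M$ (D) |
|---|---|---|
| Rotation of offsets only | 0.053 | 0.37 |
| Deformation only | 0.081 | 0.56 |
| Eq. 16 | 0.097 (0.078–0.126) | 0.67 (0.54–0.87) |
| Simulation$^{8}$ | 0.094 | 0.65 |
| Experiment$^{4}$ | | 0.6 |

The input is rounded, so the closeness of the central value should not be overrated. The whole range, however, is within about 35% of the simulated value. According to this estimate roughly two thirds of $\langle M^2\rangle$ comes from deformation.

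### E. DWP with intrinsic and extrinsic defects

By Eq. 7 a coordination defect acts as a charge $\nu q/4$. If all polyhedra are ideal in both minima, pure silica has exactly $\vec M=q\vec T/4$. Table III lists $\vec T$ for the bond-switching mechanisms identified in Ref. 8. Each entry follows by inserting the defect numbers of Eq. 2.

**TABLE III.** Defect transport for bond switching. The labels $a$ and $c$ denote oxygen and $t$ silicon. A further defect atom with unchanged coordination adds $\nu_i\vec d_i$.

| Change of coordination | $\vec T$ |
|---|---|
| $a$: 3→2, $c$: 2→3 | $\vec r_c^{\,B}-\vec r_a^{\,A}$ |
| $a$: 3→2, $t$: 4→3 | $\vec r_t^{\,B}-\vec r_a^{\,A}$ |
| $a$: 3→2, $t$: 5→4 | $\vec r_t^{\,A}-\vec r_a^{\,A}$ |
| $a$: 1→2, $t$: 3→4 | $\vec r_a^{\,A}-\vec r_t^{\,A}$ |
| $a$: 1→2, $t$: 4→5 | $\vec r_a^{\,A}-\vec r_t^{\,B}$ |
| $a$: 1→2, $c$: 2→1 | $\vec r_a^{\,A}-\vec r_c^{\,B}$ |

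In every case $\vec T$ connects the sites of two different atoms. In the third row it is exactly the broken bond. In the other Si-O rows it is the switched bond, up to the displacements of its two atoms. The scale of the moment is therefore

$$M\approx qb/4=4.6\ {\rm D}, \tag{17}$$

and this scale does not contain $d$.

The simulated value for these TLS is 3.5 D at $d=0.93$ Å.$^{8}$ Mere displacement of a defect atom gives much less. With the reported participation ratio of 6.4 one has $d_{\max}\approx0.37$ Å, and hence at most $qd_{\max}/4\approx1.1$ D per defect atom. The simulated value is thus of the size expected for bond switching. Exact agreement with Eq. 17 is not expected, since real defect polyhedra have offsets and a DWP$^{\rm WD}$ need not switch a bond.

For a DWP$^{\rm Li}$ without bond switching, in a network whose only defects are non-bridging oxygens (NBO), Eq. 7 becomes

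$$\vec M=q_L\sum_{\rm Li}\vec d_i-\frac q4\sum_{\rm NBO}\vec d_i+q\sum_t\Delta\vec u_t . \tag{18}$$

However far the bridging oxygens and silicon atoms move, they contribute only through the offsets. When one ion dominates the displacement, $M\approx q_Ld$. This is the value $\zeta\approx1$ found in Ref. 8.

### F. Electronic polarization

The dynamical charges of real silica are anisotropic and depend on the local structure.$^{19}$ We therefore consider a defect-free network with the total dipole moment

$$\vec P=\sum_iq_i\vec r_i+\sum_t\vec p(\vec b_{t1},\dots,\vec b_{t4})+\sum_{j}\vec\mu(\vec b_{tj},\vec b_{t'j}), \tag{19}$$

where $t$ and $t'$ are the two neighbors of oxygen $j$. The functions $\vec p$ and $\vec\mu$ are smooth, symmetric in their arguments and covariant under rotations and reflections. They are otherwise arbitrary.

This form covers bond dipoles, charge transfer depending on bond lengths and Si-O-Si angles, and oxygen dipoles induced by the charges of the two adjoining tetrahedra. It omits any dependence on dihedral angles or on more distant atoms.

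Let all bonds have length $b$ in both minima. Denote the Si-O-Si angle by $\alpha_j$, and the vector from the Si-Si midpoint to the oxygen by $\vec h_j$, so that $|\vec h_j|=b\cos(\alpha_j/2)$. Let $Z_\perp(\alpha)$ be the Born charge of an oxygen between regular tetrahedra for displacement normal to the Si-O-Si plane. Then, for any constant $Z_0$,

$$\boxed{\;\vec M=-2Z_0\sum_t\Delta\vec u_t+\sum_j\Delta\Big\{\big[Z_\perp(\alpha_j)-Z_0\big]\,\vec h_j\Big\}\;} \tag{20}$$

This is exact for regular tetrahedra at arbitrary rotation angles. Otherwise it holds up to terms of second order in the distortion of each tetrahedron.

The derivation has four steps.

(i) Since $\vec h_j=(\vec b_{tj}+\vec b_{t'j})/2$, summation over all bonds gives

$$\sum_j\vec h_j=-2\sum_t\vec u_t . \tag{21}$$

By Eq. 8 the point charges therefore contribute $-(q/2)\sum_j\vec h_j$ to $\vec P$, up to a constant.

(ii) A regular tetrahedron has no invariant vector, so $\vec p=0$ for it. Its symmetry about bond $j$ forces

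$$\partial\vec p/\partial\vec b_j=z_\parallel\,\vec n_j\vec n_j^{\,T}+z_\perp(\mathbb 1-\vec n_j\vec n_j^{\,T}),$$

with $\vec n_j=\vec b_j/b$ and two constants $z_\parallel$ and $z_\perp$. At fixed bond length the first-order change of $\vec b_j$ is perpendicular to $\vec n_j$. Hence $\vec p=z_\perp\sum_j\vec b_j=-4z_\perp\vec u$ to first order. By Eq. 21 the tetrahedra contribute $2z_\perp\sum_j\vec h_j$.

(iii) A bridge with equal bonds is invariant under the twofold rotation about $\vec h$. Thus $\vec\mu=m(\alpha)\,\vec h$ with a scalar function $m$, and altogether

$$\vec P=\sum_j\left[-q/2+2z_\perp+m(\alpha_j)\right]\vec h_j+{\rm const}.$$

(iv) To first order, a displacement of the oxygen normal to the plane is a rotation about the Si-Si axis. It leaves $b$ and $\alpha$ unchanged and is perpendicular to both bonds. The three terms of Eq. 19 respond with the coefficients $-q/2$, $2z_\perp$ and $m(\alpha)$. The bracket above is therefore $Z_\perp(\alpha_j)$. Adding and subtracting $Z_0$ and using Eq. 21 proves Eq. 20.

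Thus, within Eq. 19, the moment of a finite transition is determined by the two geometries and one linear-response function. The large Born charge along the bonds does not enter.

If $Z_\perp$ is independent of the angle, the results of Sec. III C carry over with $q/2$ replaced by $|Z_\perp|$. The two smaller principal Born charges of oxygen in $\alpha$-quartz are roughly $-1.1e$ to $-1.2e$.$^{20}$ This suggests why the BKS charge of $-1.2e$ gives the right magnitude.

The second term of Eq. 20 is the only one which survives for regular tetrahedra, and it is absent from every fixed-charge model. For a straight bridge bent by a signed amount $h$, the component of $\vec\mu$ along the bending direction is an odd function of $h$. With $Z_0=Z_\perp(180^\circ)$ the contribution of each bridge is therefore of third order in $|\vec h_j|$.

For defects the electrons change the transported charge. Along an insulating path, $\Delta\vec P$ is given by the displacements of the ion cores and the Wannier centers,$^{21}$ which leads to integer transported charges.$^{22}$ Suppose that every oxygen retains its four doubly occupied valence Wannier functions. Then Eq. 7 holds with $q=4e$ and $q_L=e$, plus the change of the electronic dipoles of the oxygens.

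If these dipoles are sums of bond dipoles whose magnitude depends only on the bond length, they cancel within each ideal polyhedron. In pure silica with ideal polyhedra one then has $\vec M=e\vec T$. The scale in Eq. 17 rises from 4.6 D to 7.7 D.

## IV. Discussion and Summary

The three types of DWP found by Reinisch and Heuer correspond to the three terms of one identity, Eq. 7. This identity and the bounds in Eqs. 13 and 14 are exact for fixed charges. Equation 16 is the leading order in the distortions and requires them to be uncorrelated.

We have not derived this absence of correlations from the BKS potential. The numbers in Table II are estimates which rest on it and on the further assumptions of Sec. III D. They can be tested on any stored set of DWP by comparing $\langle M^2\rangle$ with Eq. 15. The number of TLS has not been addressed here.

*Defect-free TLS:* The moment is small because the tetrahedra are nearly regular and nearly rigid. The effective elementary dipole postulated in Ref. 9 can be identified with $q\vec u_t$, which is about 1 D. Its rotation and deformation account for the simulated moment without a fit to dipole data. The same relations apply to other tetrahedral AX$_2$ glasses such as GeO$_2$ and BeF$_2$.

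*Intrinsic defects:* Bond switching moves a fixed charge over an interatomic distance, so a law $M\propto d$ is not generic for these DWP. In the bond-dipole approximation the real moments are larger than those of the BKS model by a factor $5/3$. They would then lie well above the value measured for OH. This supports the conclusion of Ref. 8 that such TLS are unimportant in Suprasil W, where no large moments are observed.

*Extrinsic defects:* Apart from the offsets, a lithium transition is described by the ion and the non-bridging oxygens alone. The cancellation which suppresses the network contribution does not affect them.

*Electronic polarization:* Equation 20 isolates the term which fixed-charge simulations miss in the defect-free network. Its size follows from the angular dependence of one Born charge, which can be computed without locating any DWP.

In summary, the reduction factor of defect-free silica, previously a numerical result or an order-of-magnitude estimate, has been expressed through the O-Si-O angles. The moments of the defect-related TLS follow from the same identity.

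## References

1. R. C. Zeller and R. O. Pohl, Phys. Rev. B **4**, 2029 (1971).
2. W. A. Phillips, J. Low Temp. Phys. **7**, 351 (1972).
3. P. W. Anderson, B. I. Halperin, and C. M. Varma, Phil. Mag. **25**, 1 (1972).
4. B. Golding, M. v. Schickfus, S. Hunklinger, and K. Dransfeld, Phys. Rev. Lett. **43**, 1817 (1979); values as quoted in Ref. 8.
5. U. Buchenau, N. Nücker, and A. J. Dianoux, Phys. Rev. Lett. **53**, 2316 (1984).
6. K. Trachenko, M. T. Dove, K. D. Hammonds, M. J. Harris, and V. Heine, Phys. Rev. Lett. **81**, 3431 (1998).
7. J. Reinisch and A. Heuer, Phys. Rev. Lett. **95**, 155502 (2005); arXiv:cond-mat/0508770.
8. J. Reinisch and A. Heuer, *Microscopic description of the low-temperature anomalies in silica and lithium silicate via computer simulations*, arXiv:cond-mat/0609693 (2006).
9. V. Lubchenko, R. J. Silbey, and P. G. Wolynes, Mol. Phys. **104**, 1325 (2006); arXiv:cond-mat/0506735.
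10. T. Damart and D. Rodney, Phys. Rev. B **97**, 014201 (2018).
11. D. Khomenko, C. Scalliet, L. Berthier, D. R. Reichman, and F. Zamponi, Phys. Rev. Lett. **124**, 225901 (2020).
12. *Tunnelling two-level systems in glasses arise locally without spatial geometry*, arXiv:2612.13895 (2026).
13. *Distributed coupling of two-level systems to phonons governs glassy low-temperature behavior*, arXiv:2612.36565 (2026).
14. L. Pauling, J. Am. Chem. Soc. **51**, 1010 (1929).
15. M. A. Harvey, S. Baggio, and R. Baggio, Acta Cryst. B **62**, 1038 (2006).
16. S. N. Taraskin, S. I. Simdyankin, S. R. Elliott, J. R. Neilson, and T. Lo, Phys. Rev. Lett. **97**, 055504 (2006).
17. B. Hehlen *et al.*, Phys. Rev. Lett. **84**, 5355 (2000); see also *Low-frequency vibrational spectroscopy of glasses*, arXiv:2101.03782.
18. B. W. H. van Beest, G. J. Kramer, and R. A. van Santen, Phys. Rev. Lett. **64**, 1955 (1990).
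19. A. Pasquarello and R. Car, Phys. Rev. Lett. **79**, 1766 (1997).
20. X. Gonze, D. C. Allan, and M. P. Teter, Phys. Rev. Lett. **68**, 3603 (1992).
21. R. D. King-Smith and D. Vanderbilt, Phys. Rev. B **47**, 1651 (1993).
22. L. Jiang, S. V. Levchenko, and A. M. Rappe, Phys. Rev. Lett. **108**, 166403 (2012).
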